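\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The Basic Heat Trace Expansion]{A short proof of the heat trace expansion on Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Richardson's theorem that the trace of the basic heat operator of a Riemannian foliation has a complete asymptotic expansion as $t\to0$. The original proof rests on the equivariant expansion of Br\"uning and Heintze, which we do not use. We write the trace locally as an oscillatory integral over an orthant with bilinear phase, and we integrate by parts. The argument also shows that the logarithmic terms allowed in the theorem always vanish, as Richardson conjectured. The same holds for the invariant heat trace of any compact group of isometries.
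\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a closed, connected Riemannian manifold of dimension $n$, with nonnegative Laplacian $\Delta$. By the work of Minakshisundaram and Pleijel \cite{MiP}, the function $(4\pi t)^{n/2}\tr e^{-t\Delta}$ has an asymptotic expansion in powers of $t$ as $t\to0$, and its constant term is the volume of $W$. One obtains this by integrating an expansion of the heat kernel that is uniform along the diagonal.

Suppose next that a compact group $G$ acts on $W$ by isometries, and restrict the heat operator to invariant functions. The trace is then governed by integrals of $e^{-d(x,gx)^2/4t}$ over $G\times W$. The set $\{gx=x\}$ where the exponent vanishes is in general singular, so Laplace's method does not apply. Br\"uning and Heintze \cite{BrH1} and Donnelly \cite{Do} found the leading term. In \cite{BrH2}, Br\"uning and Heintze cut $G\times W$ into pieces and obtained a complete expansion in the functions $t^{j/2}(\log t)^k$. They showed separately that the logarithms cancel for connected groups of rank one. Br\"uning and Schr\"oder \cite{BrS} did so for constant curvature and for certain warped products. No example with a nonzero logarithmic term has been found; see \cite{BrR}.

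Now let $\F$ be a transversally oriented Riemannian foliation of a closed, connected manifold $M$ with a bundle-like metric. A function is \emph{basic} if it is constant on the leaves. The basic Laplacian $\Delta_B$ is the operator on smooth basic functions determined by
\begin{equation}\label{defB}
\int_M(\Delta_Bf_1)f_2=\int_M(df_1,df_2)\qquad\text{for all smooth basic }f_1,f_2;
\end{equation}
see \cite{PaRi}. Put $K_B(t)=\tr e^{-t\Delta_B}$. Write $\overline{L_x}$ for the closure of the leaf through $x$, and $\overline q$ for the least codimension of a leaf closure. Richardson \cite[Theorem 2.3]{Ri2} proved that
\begin{equation}\label{old}
K_B(t)\sim\frac1{(4\pi t)^{\overline q/2}}\Big(a_0+\sum_{j>0,\ 0\le k\le K_0}a_{jk}t^{j/2}(\log t)^k\Big),
\quad a_0=\int_M\frac{dx}{\Vol(\overline{L_x})}.
\end{equation}
Here $K_0$ is at most the number of distinct dimensions of leaf closures, and the logarithms are absent when $\F$ has codimension less than four. His proof transfers the problem to a group action and then quotes \cite{BrH2}.

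In this paper we prove directly that, for every $J\geq0$,
\begin{equation}\label{new}
K_B(t)=\frac1{(4\pi t)^{\overline q/2}}\Big(a_0+a_1t^{1/2}+\dots+a_Jt^{J/2}+O\big(t^{(J+1)/2}\big)\Big),
\end{equation}
with the same $a_0$. This is Theorem~\ref{main}. It contains every assertion of Richardson's theorem. It also proves the absence of logarithms predicted in \cite[Conjectures 2.5 and 2.6]{Ri2}, which to our knowledge was open.

The idea is as follows. Weyl's integration formula replaces the group by a torus. Near a point with $gx=x$, there are coordinates in which each nonzero component of the displacement $gx-x$ is either a coordinate or a product $\alpha(\theta)w$, where $\alpha$ is a real linear form and $w$ is a \emph{complex} coordinate. A Fourier transform and polar coordinates then give an oscillatory integral over an orthant, with bilinear phase. If the phase is nondegenerate, a rescaling shows that the integral is a smooth function of $\sqrt t$. If it is degenerate, an integration by parts moves the integral to the faces of the orthant. There is no resolution of singularities and no induction over orbit types, and no logarithms arise that would have to be cancelled. A covering argument identifies the leading term. We quote only Molino's structure theorem, the heat kernel expansion on a closed manifold, Seeley's extension operator, and textbook facts about compact groups.

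Several ingredients have earlier sources. The passage to a group action is Richardson's \cite{Ri1,Ri2}, and the use of Weyl's formula appears in \cite[Section 3.4]{Ri2}. The closest predecessor of our local computation is the work of K\"uster and Ramacher \cite{KuR}. For Hamiltonian circle actions, they expand Witten integrals without logarithms by combining a normal form, Whitney's theorem on even functions \cite{Wh}, and a Fourier transform on the Lie algebra. Lemma~\ref{orthant} is what allows us to treat tori of any rank. Its reduction to faces is in the spirit of Barvinok's use of Stokes' formula for exponential integrals over polytopes \cite{Ba}. The leading term is usually obtained from a uniform bound for Gaussian integrals over orbits \cite{BrH1}, which for singular Riemannian foliations is proved by induction over slices in \cite{LMR}. We replace that bound by an estimate over tubes and Kleiner's lemma on minimal geodesics \cite{Kl}, whose short proof is included.

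Section~\ref{setup} expresses $K_B(t)$ as an integral over a group action, and Section~\ref{asymptotics} proves (\ref{new}). Section~\ref{examples} contains two examples; the second shows that the odd coefficients in (\ref{new}) need not vanish. Section~\ref{disconnected} treats disconnected groups and removes the transverse orientation.

\section{The Heat Trace on the Basic Manifold}\label{setup}

Integrals over manifolds are taken with respect to Riemannian measure, and the volume of a submanifold is taken in its own dimension. Haar measures have mass one.

Let $q$ be the codimension of $\F$, let $G=SO(q)$, and let $\pi:\widehat M\to M$ be the bundle of oriented orthonormal transverse frames. We use Molino's structure theorem \cite[Chapters 4 and 5]{Mo} in the following form. The foliation lifts to a $G$-invariant foliation $\widehat\F$ of $\widehat M$, which is transversally parallelized by the solder form and the transverse Levi-Civita connection. The leaf closures of $\widehat\F$ are the fibers of a $G$-equivariant fiber bundle $\rho:\widehat M\to W$ over a closed, connected manifold, the \emph{basic manifold}. Leaf closures $\overline L$ of $\F$ correspond bijectively to orbits $Gw\subset W$ by
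\begin{equation}\label{corr}
\pi^{-1}(\overline L)=\rho^{-1}(Gw).
\end{equation}
We write the action of $G$ on the left.

The connection and a bi-invariant metric of volume one on $G$ give $\widehat M$ an invariant metric. For this metric $\pi$ is a Riemannian submersion with fibers of volume one. The transverse parallelism can be taken orthonormal, so $|df|^2$ is $\widehat\F$-basic whenever $f$ is. Hence $W$ has an invariant metric for which $\rho$ is a Riemannian submersion. Let $\phi(w)=\Vol(\rho^{-1}(w))$. This function is smooth, positive and invariant.

By (\ref{corr}), the equation $\pi^*f=\rho^*\bar f$ matches the smooth basic functions $f$ on $M$ with the smooth invariant functions $\bar f$ on $W$. Integration over the fibers of the two submersions gives
\[
\int_Mf_1f_2=\int_W\bar f_1\bar f_2\,\phi,\qquad
\int_M(df_1,df_2)=\int_W(d\bar f_1,d\bar f_2)\,\phi .
\]
So by (\ref{defB}), $\Delta_B$ corresponds to $\bar f\mapsto\phi^{-1}d^*(\phi\,d\bar f)$. The unitary map $f\mapsto\phi^{1/2}\bar f$ therefore carries $\Delta_B$ to the restriction to invariant functions of
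\[
P=\Delta+V,\qquad V=-\phi^{-1/2}\Delta\phi^{1/2}.
\]
Equation (\ref{corr}) also shows that $\overline L$ and $Gw$ have the same codimension, and that $\Vol(\overline L)=\phi(w)\Vol(Gw)$. Integrating over the fibers once more, we obtain the following form of Richardson's reduction.

\begin{proposition}\label{reduction}
The trace $K_B(t)$ equals the trace of $e^{-tP}$ on $L^2(W)^G$. The least codimension of an orbit in $W$ is $\overline q$, and
\[
\int_M\frac{dx}{\Vol(\overline{L_x})}=\int_W\frac{dw}{\Vol(Gw)}.
\]
\end{proposition}

From here through the proof of Theorem~\ref{equivariant}, $G$ may be any compact, connected Lie group acting isometrically on a closed, connected Riemannian $n$-manifold $W$. The potential $V$ in $P=\Delta+V$ may be any smooth, real, invariant function. We write $m$ for the least codimension of an orbit, and $K_G(t)$ for the trace of $e^{-tP}$ on $L^2(W)^G$.

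Let $K(t,x,y)$ be the heat kernel of $P$. By \cite[Theorem 2.30]{BGV}, there are $u_j\in C^\infty(W\times W)$ with $u_0(x,x)=1$ such that, for each integer $N>n/2$,
\begin{equation}\label{MP}
K(t,x,y)=\frac{e^{-d(x,y)^2/4t}}{(4\pi t)^{n/2}}\sum_{j=0}^Nu_j(x,y)\,t^j+O\big(t^{N-n/2}\big)
\end{equation}
uniformly on $W\times W$ as $t\to0$. The orthogonal projection onto $L^2(W)^G$ is the average over $G$, so
\begin{equation}\label{trace}
K_G(t)=\int_Wp_t(x)\,dx,\qquad p_t(x)=\int_GK(t,x,gx)\,dg.
\end{equation}
Since $K(t,gx,gy)=K(t,x,y)$, the function $p_t$ is invariant, and $\int_WK(t,x,gx)\,dx$ is a class function of $g$. Let $T$ be a maximal torus of $G$. Weyl's integration formula \cite[IV.1.11]{BtD} provides $\omega\in C^\infty(T)$ with $\int_Gf=\int_Tf\omega$ for all continuous class functions $f$. Thus
\begin{equation}\label{torus}
K_G(t)=\int_{T\times W}\omega(g)\,K(t,x,gx)\,dg\,dx .
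\end{equation}

\section{Asymptotics of the Trace}\label{asymptotics}

We use (\ref{torus}) to show that an expansion exists, and (\ref{trace}) to find its first term. Throughout, $h$ plays the role of $\sqrt t$.

\subsection{Integrals over an Orthant}

Let $\R_+=[0,\infty)$. We say that a function on $\R^k\times\R_+^p$ is \emph{Schwartz} if it is smooth up to the boundary and all its derivatives decrease rapidly. Such a function extends to a Schwartz function on $\R^{k+p}$. To see this, apply in each of the last $p$ variables Seeley's extension operator \cite{Se},
\[
(\mathcal Ef)(s)=\sum_{j\ge0}c_j\,\chi(-2^js)f(-2^js)\qquad(s<0).
\]
Here $\chi\in C_c^\infty(\R)$ equals one near $0$, and $\sum_jc_j(-2^j)^l$ converges absolutely to $1$ for every integer $l\geq0$. The formula preserves rapid decrease.

\begin{lemma}\label{orthant}
Let $B$ be a real bilinear form on $\R^k\times\R^p$, and let $F$ be a Schwartz function on $\R^k\times\R_+^p$. Then
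\[
I(h)=\int_{\R^k\times\R_+^p}F(X,s)\,e^{iB(X,s)/h}\,dX\,ds\qquad(h>0)
\]
extends to a smooth function on $[0,\infty)$.
\end{lemma}

\begin{proof}
We use induction on $p$. For $p=0$ the integral is constant.

Suppose first that $B(\cdot,v)\neq0$ for all $v\ne0$. After a linear change of $X$, we have $B(X,s)=X_1s_1+\dots+X_ps_p$. The function
\[
\widehat F(\sigma,s)=\int_{\R^k}F(X,s)\,e^{i(X_1\sigma_1+\dots+X_p\sigma_p)}\,dX
\]
is Schwartz on $\R^p\times\R_+^p$, and
\[
I(h)=\int_{\R_+^p}\widehat F(s/h,s)\,ds=h^p\int_{\R_+^p}\widehat F(\sigma,h\sigma)\,d\sigma .
\]
The last integral may be differentiated any number of times for $h\ge0$, because $\widehat F$ and its derivatives decrease rapidly in the first argument.

Otherwise $B(\cdot,v)=0$ for some $v\neq0$. After reordering the $s_j$ and scaling $v$, we may assume that $v_1=1$. Extend $F$ to a Schwartz function on $\R^{k+p}$, and put
\[
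F_1(X,s)=\int_0^\infty F(X,s+\lambda v)\,d\lambda .
\]
For $s\in\R_+^p$ and $\lambda\ge0$ we have $\lambda\le s_1+\lambda\le|s+\lambda v|$, and hence also $|s|\le(1+|v|)\,|s+\lambda v|$. Therefore $F_1$ is Schwartz on $\R^k\times\R_+^p$. Its derivative along $v$ is $-F$, and $B$ is constant along $v$, so
\[
Fe^{iB/h}=-\sum_{j=1}^pv_j\,\partial_{s_j}\big(F_1e^{iB/h}\big).
\]
Integration gives
\[
I(h)=\sum_{j=1}^pv_j\int_{\R^k\times\{s\in\R_+^p:\ s_j=0\}}F_1\,e^{iB/h}.
\]
Each term is an integral of the same kind with $p-1$ in place of $p$.
\end{proof}

\subsection{Torus Actions}

\begin{proposition}\label{smooth}
For every $b\in C^\infty(T\times W)$, the function
\[
I_b(h)=\int_{T\times W}b(g,x)\,e^{-d(x,gx)^2/4h^2}\,dg\,dx\qquad(h>0)
\]
extends to a smooth function on $[0,\infty)$.
\end{proposition}

\begin{proof}
By a partition of unity, we may assume that $b$ is supported in a small neighborhood of a point $(g_0,x_0)$. If $g_0x_0\ne x_0$, then $I_b$ and all its derivatives are $O(e^{-c/h^2})$ for some $c>0$. So assume that $g_0x_0=x_0$.

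\emph{Step 1: coordinates.} Let $\mathfrak h$ be the Lie algebra of the stabilizer of $x_0$ in $T$, and let $\mathfrak m$ be a complement to it in the Lie algebra of $T$. The stabilizer acts orthogonally on the normal space $\nu$ to the $T$-orbit at $x_0$. Near $(g_0,x_0)$ we use the coordinates
\[
g=g_0e^{\tau+\theta},\quad x=e^{\mu}\exp_{x_0}z\qquad(\tau,\mu\in\mathfrak m,\ \theta\in\mathfrak h,\ z\in\nu).
\]
Since $T$ is abelian, $g$ acts by $(\mu,z)\mapsto(\mu+\tau,\,g_0e^\theta z)$.

Let $\nu'$ be the orthogonal complement of $\ker(g_0-1)$ in $\nu$. Both subspaces are preserved by the torus $\exp\mathfrak h$. Thus $\ker(g_0-1)=\nu_0\oplus\C^\ell$, where $e^\theta$ is the identity on $\nu_0$ and acts on the $j$th copy of $\C$ by $e^{i\alpha_j(\theta)}$, for a real linear form $\alpha_j$. Write $z=(z_0,z',z_1,\dots,z_\ell)\in\nu_0\oplus\nu'\oplus\C^\ell$, and set
\[
y=\big(\tau,\ (g_0e^\theta-1)z'\big),\qquad
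w_j=\frac{e^{i\alpha_j(\theta)}-1}{\alpha_j(\theta)}\,z_j .
\]
For small $\theta$, the map $g_0e^\theta-1$ is invertible on $\nu'$, and the displayed fraction is smooth and nonzero (it equals $i$ where $\alpha_j(\theta)=0$). So $X=(\theta,\mu,z_0,y)$ and $w=(w_1,\dots,w_\ell)$ together form a coordinate system on $T\times W$ near $(g_0,x_0)$. In our chart on $W$, the $\nu_0$-component of $gx-x$ vanishes, and the other components form the vector
\[
v=\big(y,\ \alpha_1(\theta)w_1,\dots,\alpha_\ell(\theta)w_\ell\big).
\]

\emph{Step 2: Fourier transform.} The squared distance is smooth near the diagonal. It vanishes there to second order, with positive definite transverse Hessian. By Taylor's formula, $d(x,gx)^2=\langle Qv,v\rangle$ for a positive definite matrix $Q$ that depends smoothly on $(X,w)$. With a constant $c$ depending only on the dimension,
\[
e^{-\langle Qv,v\rangle/4h^2}=\frac{c}{\sqrt{\det Q}}\int e^{-\langle Q^{-1}\xi,\xi\rangle}\,e^{i\langle v,\xi\rangle/h}\,d\xi .
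\]
Write $\xi=(\eta,\zeta)$, with $\eta$ dual to $y$ and $\zeta\in\C^\ell$. Then
\[
I_b(h)=\int A\,e^{i\Phi/h}\,dX\,dw\,d\eta\,d\zeta,\qquad
\Phi=\langle y,\eta\rangle+\sum_{j=1}^\ell\alpha_j(\theta)\operatorname{Re}(w_j\overline{\zeta_j}).
\]
The amplitude $A$ does not depend on $h$. It has compact support in $(X,w)$ and is Gaussian in $(\eta,\zeta)$, so it is a Schwartz function.

\emph{Step 3: polar coordinates.} Put $\frac12(w_j\pm\zeta_j)=r_j^\pm e^{i\gamma_j^\pm}$ and $s_j^\pm=(r_j^\pm)^2$. Then
\begin{equation}\label{bilinear}
\Phi=\langle y,\eta\rangle+\sum_{j=1}^\ell\alpha_j(\theta)\,(s_j^+-s_j^-),
\end{equation}
and $dw\,d\zeta$ is a constant multiple of $ds\,d\gamma$. The phase does not involve the angles $\gamma$. The integral of $A$ over the angles is a Schwartz function of $(X,\eta,r)$, with $r\in\R^{2\ell}$, and it is even in each $r_j^\pm$.

We claim that this integral is Schwartz as a function of $(X,\eta,s)$, with $s\in\R_+^{2\ell}$; compare \cite{Wh}. In each radial variable, $\partial_s=(2r)^{-1}\partial_r$. This operator maps even Schwartz functions to even Schwartz functions, because for even $f$ we may use $r^{-1}f'(r)=\int_0^1f''(\lambda r)\,d\lambda$ where $|r|\le1$. So every derivative in $(X,\eta,s)$ is continuous up to the boundary and decreases rapidly, as claimed.

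The phase (\ref{bilinear}) is bilinear in $X$ and $(\eta,s)$. Divide the $\eta$-space into its orthants and apply Lemma~\ref{orthant} to each.
\end{proof}

\subsection{The Leading Term}

We recall the principal orbit theorem \cite[Chapter IV]{Br}. The principal orbits have codimension $m$. They are the fibers of a smooth fibration of an open set $W_0\subset W$ of full measure. A point whose stabilizer is contained in that of a point of $W_0$ also lies in $W_0$.

\begin{proposition}\label{leading}
The integral $a_0=\int_W\Vol(Gx)^{-1}\,dx$ is finite, and
\[
\lim_{t\to0}\,(4\pi t)^{m/2}K_G(t)=a_0 .
\]
\end{proposition}

\begin{proof}
The number $p_t(x)$ is the mean value of $K(t,x,\cdot)$ over $Gx$. By (\ref{MP}) and Laplace's method on this $(n-m)$-dimensional orbit,
\begin{equation}\label{pointwise}
(4\pi t)^{m/2}p_t(x)\to\Vol(Gx)^{-1}\quad\text{uniformly on compact subsets of }W_0 .
\end{equation}
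It remains to control the contribution from a neighborhood of $W\setminus W_0$. Let $h=\sqrt t\le1$. The constants $C$ below depend only on the action and on $P$.

\emph{Step 1: a tube of radius $h$ contributes a bounded amount.} Let $y\in W$ and $U=\{x:d(x,Gy)\le h\}$. If $d(x,y)\le h$, then $d(y,gx)^2\le2h^2+2d(x,gx)^2$, so (\ref{MP}) gives
\[
|p_t(x)|\le C+Ch^{-n}\int_Ge^{-d(y,gx)^2/8h^2}\,dg .
\]
Both sides are invariant functions of $x$, so the inequality holds on all of $U$. Integrate the right side over $W$ and use the invariance of the measure. This gives
\begin{equation}\label{tube}
\int_U|p_t|\le C+Ch^{-n}\int_We^{-d(y,x)^2/8h^2}\,dx\le C .
\end{equation}

\emph{Step 2: few tubes are needed.} Fix $x_0\in W_0$, let $\nu\cong\R^m$ be the normal space to $Gx_0$ at $x_0$, and write $\exp=\exp_{x_0}$. Consider the compact sets
\[
D=\{v\in\nu:\ d(\exp v,Gx_0)=|v|\},\qquad E=\{v\in D:\ \exp v\notin W_0\}.
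\]
A shortest geodesic from $Gx_0$ to any other orbit can be translated to start at $x_0$, so $W=G\exp D$.

If $v\in D$ and $0\le\lambda<1$, then $x_0$ is the only point of $Gx_0$ nearest to $\exp(\lambda v)$. Indeed, a second such point would give a shortest path from $Gx_0$ to $\exp v$ with a corner. Hence the stabilizer of $\exp(\lambda v)$ fixes $x_0$, and $\exp(\lambda v)\in W_0$. Thus $E$ omits the origin and meets each ray from the origin at most once, so it has measure zero. Since $E$ is compact, the measure $|E_\varepsilon|$ of its open $\varepsilon$-neighborhood $E_\varepsilon\subset\nu$ tends to $0$ with $\varepsilon$.

The compact sets $W_\varepsilon=G\exp(D\setminus E_\varepsilon)$ increase to $W_0$ as $\varepsilon\to0$, and $W\setminus W_\varepsilon\subset G\exp(D\cap E_\varepsilon)$. The map $\exp$ is Lipschitz on $D$. So there is a fixed $c>0$ such that it maps the part of $D$ in any cube of side $ch$ to a set of diameter at most $h$. For small $h$, the cubes of a grid of side $ch$ that meet $E_\varepsilon$ lie in $E_{2\varepsilon}$. Consequently $W\setminus W_\varepsilon$ is covered by at most $(ch)^{-m}|E_{2\varepsilon}|$ tubes of the kind in Step 1.

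Combining this count with (\ref{trace}), (\ref{pointwise}) and (\ref{tube}), we obtain
\[
\limsup_{t\to0}\Big|(4\pi t)^{m/2}K_G(t)-\int_{W_\varepsilon}\frac{dx}{\Vol(Gx)}\Big|\le C\,|E_{2\varepsilon}| .
\]
Comparing two values of $\varepsilon$ shows that the integrals over $W_\varepsilon$ stay bounded as $\varepsilon\to0$. They increase to $a_0$, and both assertions follow.
\end{proof}

\subsection{The Expansion}

Insert (\ref{MP}) into (\ref{torus}), and put $b_j(g,x)=\omega(g)u_j(x,gx)$. For every $N>n/2$,
\[
(4\pi t)^{n/2}K_G(t)=\sum_{j=0}^Nt^j\,I_{b_j}(\sqrt t)+O(t^N).
\]
By Proposition~\ref{smooth} and Taylor's theorem, the left side has a complete asymptotic expansion in nonnegative integer powers of $\sqrt t$. By Proposition~\ref{leading}, its first nonzero term is $a_0(4\pi t)^{(n-m)/2}$. This proves the equivariant result.

\begin{theorem}\label{equivariant}
Let a compact, connected Lie group $G$ act isometrically on a closed, connected Riemannian manifold $W$, with principal orbits of codimension $m$. Let $V$ be a smooth, real, invariant function. As $t\to0$,
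\[
\tr\big(e^{-t(\Delta+V)}\big|_{L^2(W)^G}\big)\sim\frac1{(4\pi t)^{m/2}}\sum_{j\ge0}a_jt^{j/2},
\qquad a_0=\int_W\frac{dx}{\Vol(Gx)}<\infty .
\]
\end{theorem}

Proposition~\ref{reduction} now yields the main theorem.

\begin{theorem}\label{main}
Let $\F$ be a transversally oriented Riemannian foliation of a closed, connected manifold $M$ with a bundle-like metric. Let $\overline q$ be the least codimension of a leaf closure. There are real numbers $a_j$ such that, for every integer $J\ge0$,
\[
K_B(t)=\frac1{(4\pi t)^{\overline q/2}}\Big(\sum_{j=0}^Ja_jt^{j/2}+O\big(t^{(J+1)/2}\big)\Big)\qquad\text{as }t\to0,
\]
and
\[
a_0=\int_M\frac{dx}{\Vol(\overline{L_x})}<\infty .
\]
In particular, (\ref{old}) holds with $a_{jk}=0$ for all $k>0$, in every codimension.
\end{theorem}

Karamata's Tauberian theorem \cite[XIII.5]{Fe} recovers the Weyl law of \cite[Corollary 2.4]{Ri2}.

\begin{corollary}
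The number of eigenvalues of $\Delta_B$ not exceeding $\lambda$, counted with multiplicity, is asymptotic to
\[
\frac{a_0}{(4\pi)^{\overline q/2}\,\Gamma(\overline q/2+1)}\,\lambda^{\overline q/2}\qquad\text{as }\lambda\to\infty .
\]
\end{corollary}

\section{Examples}\label{examples}

The first example shows why it matters that the coordinates $w_j$ in Proposition~\ref{smooth} are complex.

\begin{example}
Consider the model integral
\[
\int_{\R\times\R^k}e^{-\theta^2-|w|^2}e^{-\theta^2|w|^2/h^2}\,d\theta\,dw
=\pi^{k/2}\int_\R\frac{h^k\,e^{-\theta^2}}{(h^2+\theta^2)^{k/2}}\,d\theta .
\]
For $k=1$ it is asymptotic to $2\sqrt\pi\,h\log(1/h)$. For $k=2$ it equals $\pi^2he^{h^2}\operatorname{erfc}(h)$, which is smooth at $h=0$. Every nontrivial irreducible real representation of a torus has dimension two, so the first behavior does not arise in our problem.
\end{example}

The conjectures in \cite{Ri2} have a second part, which predicts that $a_j=0$ for odd $j$ when the group preserves an orientation of $W$. This part is false.

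\begin{example}
Let $SO(3)$ act on the unit sphere $S^3\subset\R^3\oplus\R$ through the first summand. Let $\Sigma$ be a closed oriented surface of genus two, and choose a homomorphism $\pi_1(\Sigma)\to SO(3)$ with dense image. Give $M=(\widetilde\Sigma\times S^3)/\pi_1(\Sigma)$ a local product metric, and foliate it by the images of the sets $\widetilde\Sigma\times\{z\}$.

The basic functions are the $SO(3)$-invariant functions on $S^3$. The eigenvalues of $\Delta_B$ are therefore the numbers $k^2-1$ for $k\ge1$, each with multiplicity one. By Poisson summation,
\[
K_B(t)=e^t\sum_{k\ge1}e^{-k^2t}\sim\frac{e^t}{\sqrt{4\pi t}}\big(\pi-\sqrt{\pi t}\,\big).
\]
Thus $a_0=\pi$, the length of the interval $S^3/SO(3)$, while $a_1=-\sqrt\pi\neq0$. The basic manifold is $SO(3)\backslash SO(4)\cong S^3$, and the connected group $SO(3)$ preserves its orientation.
\end{example}

\section{Disconnected Groups and Foliations Without a Transverse Orientation}\label{disconnected}

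Let $G$ now be any compact Lie group acting isometrically on a closed, connected manifold $W$. Embed $G$ in a unitary group $G'$, and give $G'$ a bi-invariant metric of volume one. Let $W'$ be the quotient of the Riemannian product $G'\times W$ by the free isometric action $g(a,x)=(ag^{-1},gx)$. Then $W'$ is closed and connected, and $G'$ acts on it isometrically.

The projections $\pi:G'\times W\to W$ and $\rho:G'\times W\to W'$ are Riemannian submersions, and the fibers of $\pi$ have volume one. The $\pi$-preimages of the $G$-orbits are exactly the $\rho$-preimages of the $G'$-orbits. These are the properties from which Proposition~\ref{reduction} was derived. The same computation therefore identifies $\Delta+V$ on $L^2(W)^G$ with an operator $\Delta+V'$ on $L^2(W')^{G'}$, and it preserves $m$ and $a_0$. Since $G'$ is connected, Theorem~\ref{equivariant} applies to it.

If $\F$ is not transversally orientable, the bundle of all orthonormal transverse frames is connected, and the derivation of Proposition~\ref{reduction} is unchanged with $G=O(q)$. We conclude the following.

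\begin{corollary}
Theorem~\ref{equivariant} holds for every compact Lie group, and Theorem~\ref{main} holds without a transverse orientation.
\end{corollary}

\end{document}
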